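\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ho}{h_{\rm o}}
\newcommand{\hi}{h_{\rm i}}
\newcommand{\ao}{a_{\rm o}}
\newcommand{\ai}{a_{\rm i}}

\begin{document}

\begin{center}
{\LARGE\bf Reaching a Small Cosmological Constant\\[2mm] by Scanning in Three-Form Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}
\hrule\vspace{0.3cm}
\noindent\textbf{Abstract}\\[0.3cm]
We study membrane nucleation in ${\cal N}=1$ three-form supergravity with nilpotent three-form multiplets, where both the supersymmetry breaking scale and the gravitino mass are scanned. We find the necessary and sufficient condition on the charges of $\kappa$-symmetric membranes for the scanning to be able to halt at zero cosmological constant with a massive gravitino. The original model violates it. Membranes with nearly parallel charges satisfy it, and give a dense discretuum of halting vacua although the action is quadratic and every species obeys the weak gravity bound. We then prove, for the semiclassical nucleation process, that two three-forms suffice to reach such a vacuum with probability exponentially close to one. This holds for a whole interval of bare vacuum energies, and the vacuum is generically entered by a large jump. The price of this last result is one very small charge difference, protected by an exchange symmetry.
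\vspace{0.4cm}\hrule
\vspace{0.8cm}

\section{Introduction}

The smallness of the cosmological constant $\Lambda$ has no accepted explanation \cite{Weinberg}. Brown and Teitelboim (BT) proposed to relax it by the nucleation of membranes, which discharge a four-form flux \cite{BT}. If the membranes are heavy enough, gravity halts the discharge at $\Lambda=0$ \cite{CdL}. To end close to zero the steps have to be tiny, and the universe is then left empty. Bousso and Polchinski (BP) used many four-forms to obtain a fine spectrum from large steps \cite{BP}. Vacua with $0<\Lambda\le\delta\sim10^{-120}$ then exist, but nothing guides the discharge to them.

Farakos, Kehagias, Racco and Riotto brought this mechanism into supergravity \cite{FKRR}. In their model the three-forms of $N$ constrained chiral multiplets scan the supersymmetry breaking scale $f$, the three-form of the gravity multiplet scans the gravitino mass, and
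\be
\Lambda=f^2-3m_{3/2}^2 .
\ee
A volume estimate gives vacua in the observed window for $N\sim100$. They argued that nucleation stops there, with $f$ and $m_{3/2}$ large, but did not compute the rates. Only one of their membranes is $\kappa$-symmetric.

Since then, $\kappa$-symmetric membranes with general charges have been constructed \cite{BFLMS,LMMS} and applied to the decay of vacua with a nilpotent goldstino \cite{FKL}. Decays through BPS branes in a modified BP model are studied in \cite{HKL}. The halting of the discharge has been revisited without supersymmetry. Kaloper and Westphal obtained it with two fluxes that enter $\Lambda$ linearly and have an irrational charge ratio \cite{KW}. Liu, Padilla and Pedro extended it to the BP model, where it requires the membranes to violate the weak gravity bound $Q>T$ \cite{LPP1} (see also \cite{Kaloper}). They later reconciled the two by using a non-quadratic four-form action \cite{LPP2}. These works show that vacua of small $\Lambda$ live the longest. They do not show that a given history is likely to reach one before it falls into anti-de Sitter space.

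Here we obtain both halting and arrival in the supergravity of \cite{FKRR}. We keep its multiplets and kinetic terms, and give all the membranes nearly the same large charge. The vacuum energy then forms a narrow valley in flux space. From the floor of the valley any single membrane leads uphill, as in a Coulomb blockade. The system moves along the floor by going up with one species and coming down with another. Each jump is large, while the floor is scanned finely. Nearly parallel charges are familiar from axion alignment \cite{KNP}, and upward jumps were proposed as a cure for the empty universe in \cite{GV}.

Our results are the following.
\begin{itemize}
\item With $\kappa$-symmetric membranes, halting at $m_{3/2}\neq0$ is possible if and only if the convex hull of their matter charges does not contain the origin. The membranes of \cite{FKRR} fail this test.
\item With nearly parallel charges there are halting vacua in the observed window, at a prescribed large gravitino mass. All species are $\kappa$-symmetric and have $Q>T$, and no exponentially small parameter is used. The volume estimate is replaced by a proof.
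\item In any flux landscape, a cascade of $p$ nucleations hits the window with probability ${\cal O}(p^2\delta)$, on average over the bare vacuum energy.
\item For $N=1$ and two membranes with a very small charge difference, the history reaches the window with probability exponentially close to one, and spends almost all of its de Sitter time at $\Lambda\le2\delta$. The bare vacuum energy is not tuned. This is the main result.
\end{itemize}
All of these are statements about thin-wall semiclassical nucleation, under assumptions spelled out in sections 3 and 5.

Section 2 recalls the supergravity. Section 3 gives the rates and the halting criterion, and section 4 treats many three-forms. Section 5 contains the two results on arrival, section 6 deals with the last jump, and section 7 concludes. We set $M_p=1$.

\section{Three-form multiplets and the vacuum energy}

Following \cite{FKRR}, we couple minimal three-form supergravity \cite{OW} to $N$ three-form chiral superfields $Y^I=(\Phi,Y^i)$, with kinetic function and constraints
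\be
\Omega=-3+\delta_{IJ}Y^I\overline Y^J,\qquad \Phi^2=0,\qquad \Phi Y^i=0 .
\ee
The constraints remove all scalars. In each multiplet, one real auxiliary field is the dual of a four-form field strength. We add a superpotential $f_0\Phi$ with real $f_0\ne0$, a coupling of the type used in section 5 of \cite{FKRR}. It sources the remaining auxiliary field of $\Phi$, so the constraints are non-singular for all values of the fluxes.

With the usual boundary terms \cite{DJ}, the three-form equations are solved by real constants $(m,g^I)$. After a phase rotation, the theory reduces to standard supergravity with
\be
W=m+\sqrt3\,g^IY^I+if_0\Phi .
\ee
Therefore $m_{3/2}=|m|$ and $f^2=V_0+3|\vec g|^2$, where $V_0=f_0^2$ plays the role of the bare vacuum energy. It is convenient to work with the squared Hubble rate,
\be
\label{h}
h\equiv\frac\Lambda3=\frac{V_0}3+|\vec g|^2-m^2 .
\ee

\section{Coupling to supermembranes}

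We use the following result (\cite{BFLMS} and section 8.2 of \cite{LMMS}). A membrane coupled to any linear combination of the three-forms has a $\kappa$-symmetric action with tension $2e^{{\cal K}/2}|\Delta W|$, where ${\cal K}$ is the K\"ahler potential and $\Delta W$ is the jump of the superpotential. The invariance holds off shell, so the superfields may be constrained, as in \cite{FKL}. On our bosonic backgrounds $Y^I={\cal K}=0$. A membrane that shifts $(m,\vec g)$ by
\be
e_A=(\mu_A,\vec\gamma_A)
\ee
thus has tension $T_A=2|\mu_A|$. We take finitely many species of non-zero tension, oriented so that $\mu_A>0$.

We also allow stacks of coincident membranes and antimembranes, labelled by integers $k_A$. A stack has charge and half-tension
\be
\big(\mu(k),\vec\gamma(k)\big)=\sum_Ak_Ae_A,\qquad \tau=\frac T2=\sum_A|k_A|\mu_A .
\ee
We assume that there are no lighter objects with these charges.

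Consider a bubble with $h=\ho>0$ outside and $h=\hi$ inside. The junction condition fixes its radius $1/u$ through
\be
\label{junction}
\ao=\frac{\ho-\hi-\tau^2}{2\tau},\qquad \ai=\ao+\tau,\qquad u^2=\ho+\ao^2=\hi+\ai^2 .
\ee
The nucleation rate is $Ce^{-B}$. The bounce action of \cite{CdL,BT}, which also covers upward jumps \cite{LW}, can be written as
\be
\label{B}
B=\frac{4\pi^2\tau}{u(u+\ao)(u+\ai)}=\frac{8\pi^2}{\ho}-\Sigma,\qquad
\Sigma(\ho,\hi,\tau)=\frac{4\pi^2}u\left(\frac1{u-\ao}+\frac1{u+\ai}\right).
\ee
This is Eq.~(4.26) of \cite{LPP1} in other variables. The function $\Sigma$ is positive and symmetric in $\ho,\hi$. The branching ratios out of a given vacuum are proportional to $Ce^{\Sigma}$.

We need a few properties of $\Sigma$. Let $F(h,a)=1/[u(u+a)]$ with $u^2=h+a^2$, so that $\Sigma=4\pi^2[F(\ho,-\ao)+F(\hi,\ai)]$. From $\partial_aF=-u^{-3}$ and $\ai-\ao=\tau$ we obtain
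\be
\label{der}
\frac{\partial\Sigma}{\partial\tau}=-\frac{4\pi^2}{u^3},\qquad
\frac{\partial\Sigma}{\partial\hi}=-2\pi^2\left(\frac1{u^3(u+\ai)}+\frac1{u^2(u+\ai)^2}\right),
\ee
and $\partial\Sigma/\partial\ho$ follows from $\ai\to-\ao$. Hence $\Sigma$ decreases in each of its arguments. Suppose that $\tau\ge\mu$ for some scale $\mu$. Then $u+\ai\ge\mu$, because $u\ge|\ao|$. One of $|\ao|,|\ai|$ is at least $\mu/2$, so $\hi\ge-\mu^2/100$ implies $u^2\ge0.24\mu^2$. Moreover, $\hi\ge0$ implies $\ai\le u$. It follows that
\be
\label{lip}
\left|\frac{\partial\Sigma}{\partial\hi}\right|\le\frac{260}{\mu^4}\quad\text{if }\hi\ge-\frac{\mu^2}{100},\qquad\quad
\left|\frac{\partial\Sigma}{\partial\hi}\right|\ge\frac{3\pi^2}{2u^4}\quad\text{if }\hi\ge0 .
\ee
By symmetry, the upper bound also holds for $\partial\Sigma/\partial\ho$ when $\hi\ge0$. For a flat parent and $y>-\tau^2$,
\be
\label{flat}
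\Sigma(0,y,\tau)=8\pi^2\,\frac{2\tau^2+y}{(\tau^2+y)^2}.
\ee

Let us now ask where the scanning can stop. If $\ho\to0$ at fixed $\ho-\hi$, the action \eqref{B} diverges exactly when $\ao\le0$. We therefore call $(m,\vec g)$ a \emph{halting point} if $\ho-\hi\le\tau^2$ for every stack. Applying \eqref{h} to the stacks $k$ and $-k$, this reads
\be
\label{halt}
2\,\big|\vec g\cdot\vec\gamma(k)-m\,\mu(k)\big|\le d(k)\equiv|\vec\gamma(k)|^2+\tau(k)^2-\mu(k)^2 .
\ee
The function $d$ is non-negative and homogeneous of degree two on real vectors $k$. It vanishes only if no two $k_A$ have opposite signs and $\vec\gamma(k)=0$.

If the origin is not in the convex hull of the $\vec\gamma_A$, compactness gives $d(k)\ge c|k|^2$ with $c>0$, and so $d(k)\ge c|k|$ for integer $k$. Then \eqref{halt} holds in a neighbourhood of zero flux. If instead $\sum t_A\vec\gamma_A=0$ with $t_A\ge0$ not all zero, take $k_A=\lfloor nt_A\rfloor$ and $n\to\infty$. Then $\vec\gamma(k)$ and $d(k)$ stay bounded while $\mu(k)$ diverges, and \eqref{halt} forces $m=0$. We conclude that \emph{halting points with $m_{3/2}\ne0$ exist in flux space if and only if}
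\be
\label{hull}
0\notin{\rm conv}\{\vec\gamma_A\}.
\ee

The $\kappa$-symmetric membrane of \cite{FKRR} has charge $(\mu,\vec0)$ and violates \eqref{hull}. No large stack is needed to see the consequence. For $m\to m+\mu$ with $m>0$, Eq.~\eqref{junction} gives $\ao=m$ and $u=f/\sqrt3$, so that
\be
B\big|_{\Lambda=0}=\frac{2\pi^2}{m^2}\,\frac{\mu}{2m+\mu}.
\ee
For $\mu\gg m$ this reduces to the action $2\pi^2/m_{3/2}^2$ of \cite{DFM}. The decay may be slow, but it is never forbidden, and nothing special happens at $\Lambda=0$. For $m=0.1$ and $\sqrt3\mu=10^{-2}$, which correspond to $N\sim100$ in \cite{FKRR}, one finds only $B\simeq55$.

\section{Many three-forms with aligned charges}

We now choose the charges
\be
\label{charges}
e_A=(\mu,\;\gamma\,\hat u_1+\vec\epsilon_A),\qquad \gamma^2=(1+x)\mu^2,\qquad 1\le x\le\frac32,\qquad|\vec\epsilon_A|\le\epsilon\le\frac\mu{10},
\ee
where $\gamma>0$ and the $\hat u_I$ are the coordinate unit vectors. They satisfy \eqref{hull}. The canonical charge $Q_A$ is defined by the energy $\frac12n^2Q_A^2$ of $n$ units of flux. It obeys
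\be
Q_A^2=6\big(|\vec\gamma_A|^2-\mu^2\big)>4.3\,\mu^2>T_A^2 .
\ee
Every species thus satisfies the weak gravity bound in the form used in \cite{LPP2}.

For a stack, put $\sigma=\sum k_A$, $\ell=\sum|k_A|$ and $\vec w=\sum k_A\vec\epsilon_A$. Then $\tau=\ell\mu$ and
\be
\label{drop}
\hi-\ho=\Big[x\mu^2\sigma^2+2\sigma(\gamma g^1-\mu m)\Big]+2\vec g\cdot\vec w+2\sigma\gamma w^1+|\vec w|^2 .
\ee
Suppose that the flux lies in the region
\be
\label{floor}
|\gamma g^1-\mu m|\le\tfrac12x\mu^2,\qquad 4\epsilon\,(|\vec g|+\gamma)\le\mu^2 ,
\ee
which is the floor of the valley. The bracket in \eqref{drop} is non-negative because $\sigma$ is an integer. The remaining terms are at least $-2\ell^2\epsilon(|\vec g|+\gamma)\ge-\tau^2/2$. All points of \eqref{floor} are therefore halting points. When $\Lambda>0$, monotonicity of $\Sigma$ and \eqref{flat} give, for every stack,
\be
\label{long}
B\ge\frac{24\pi^2}{\Lambda}-\frac{48\pi^2}{\mu^2}.
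\ee
The obstruction of \cite{LPP1,LPP2} is avoided because the charges are far from orthogonal. A loophole of this kind was noted in \cite{LPP2}, but it was expected not to survive a change of the bare vacuum energy. Here \eqref{floor} does not involve $V_0$, and changing $V_0$ only moves the locus $\Lambda=0$ along the floor.

It remains to show that the floor contains quantized fluxes with $0<\Lambda\le\delta$. Take $N+1$ species with $\vec\epsilon_0=0$ and $\vec\epsilon_I=\epsilon_I\hat u_I$. The fluxes are
\be
m=s\mu,\qquad g^1=s\gamma+n_1\epsilon_1,\qquad g^I=n_I\epsilon_I\quad(I\ge2),
\ee
with arbitrary integers $s,n_I$. Let $b=\epsilon^2/2>\delta/3$. We set $\epsilon_1^2=\dots=\epsilon_5^2=b$, and draw the other $\epsilon_I^2$ independently and uniformly from $[b,2b]$. We then prescribe any gravitino mass $m=s\mu>0$ such that
\be
m^2\ge2V_0,\qquad 11\,\epsilon m\le\mu^2,\qquad M\equiv\frac{m}{2\epsilon\sqrt N}\ge1 .
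\ee
Choose $n_1$ so that $|g^1-\mu m/\gamma|\le\epsilon/2$. The first condition in \eqref{floor} then holds. Since $|g^1|\le m/\sqrt2+m/22$, we have $\varrho^2\equiv m^2-(g^1)^2-V_0/3\ge m^2/4$, and
\be
h=\lambda(n)-\varrho^2+b\,(n_2^2+n_3^2+n_4^2+n_5^2),\qquad\lambda(n)=\sum_{I\ge6}n_I^2\epsilon_I^2 .
\ee

Consider the vectors with $n_6=1$ and $0\le n_I\le M$ for $I\ge7$. There are at least $M^{N-6}$ of them, and all have $\lambda(n)\le m^2/4\le\varrho^2$. Their residues $\lambda(n)$ modulo $b$ are uniformly distributed and pairwise independent. Indeed, for integers $k,k'$ and $n\ne n'$, the average of $\exp\{2\pi i[k\lambda(n)+k'\lambda(n')]/b\}$ vanishes unless $kn_I^2+k'n_I'^2=0$ for all $I\ge6$. The component $I=6$ gives $k'=-k$, and the others then give $k=0$.

The number of vectors with $\lambda(n)-\varrho^2\in(0,\delta/3]$ modulo $b$ therefore has mean at least $M^{N-6}\delta/3b$, and its variance does not exceed its mean. By Chebyshev's inequality, the probability that there is no such vector is
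\be
\label{fail}
P_{\rm none}\le\frac{3\epsilon^2}{2\delta}\left(\frac{2\epsilon\sqrt N}{m}\right)^{N-6}.
\ee
Given such a vector, there is an integer $t$ with $0<\lambda(n)-\varrho^2+bt\le\delta/3$. It is positive, so it is a sum of four squares by Lagrange's theorem, and this fixes $n_2,\dots,n_5$. Finally, \eqref{h} gives $|\vec g|\le1.1m$, while $\gamma\le1.6m$, so the second condition in \eqref{floor} holds too.

We have shown that, \emph{except with probability \eqref{fail}, there is a vacuum with $0<\Lambda\le\delta$ and the prescribed gravitino mass which obeys \eqref{long}}. For $\delta=10^{-120}$, $m=10^{-2}$, $\mu=2\times10^{-3}$, $\epsilon=10^{-5}$ and $N=72$, we get $P_{\rm none}<10^{-6}$.

\section{Two three-forms and the end of the scanning}

We turn to the question of whether such a vacuum is reached. As usual \cite{recycle}, we describe the history of a worldline by a Markov process with rates $Ce^{-B}$. Upward jumps are included, and the history ends at its first vacuum with $\Lambda\le0$.

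Let us first see why a short cascade fails. Take any flux landscape with a fixed initial flux, finitely many channels per vacuum and $\tau\ge\mu$. Assume that the tensions and prefactors do not depend on the additive constant $V_0$. Raising $V_0$ by $t$ lowers every $\Sigma$. For a jump between two de Sitter vacua the decrease is at most $174t/\mu^4$, by \eqref{lip}. So the probability of a given sequence of $p'\le p$ such jumps drops at most by a factor $e^{174pt/\mu^4}$.

Now let $V_0$ run over an interval of length $\mu^4/174p$. The probability of each sequence is at most $e$ times its value at the upper end, and at fixed $p'$ these values sum to at most one. Each sequence ends in the window only for a set of $V_0$ of length at most $\delta$. Averaging over the interval and summing over $p'$, we find
\be
\label{nogo}
\Big\langle P\big(\text{one of the first $p$ jumps ends in }0<\Lambda\le\delta\big)\Big\rangle\le\frac{500\,p^2\delta}{\mu^4}.
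\ee
For $\mu\ge10^{-7}$ and $\delta=10^{-120}$, a probability of order one needs more than $10^{44}$ nucleations. A direct discharge of the fluxes of \cite{BP,FKRR} is far too short, however dense the spectrum may be.

A long valley supplies the necessary steps. Take $N=1$ and two membranes of the form \eqref{charges},
\be
e_1=(\mu,\gamma-\epsilon),\qquad e_2=(\mu,\gamma+\epsilon).
\ee
We label the flux $n_1e_1+n_2e_2$ by its row $s=n_1+n_2$ and its column $j=n_1-n_2$, which have equal parity. Then $m=s\mu$, $g=s\gamma-j\epsilon$ and
\be
\label{valley}
h(s,j)=\frac{V_0}3+x\mu^2\left(s-\frac{\gamma\epsilon j}{x\mu^2}\right)^2-\frac{\epsilon^2j^2}x .
\ee
A stack has $\tau=\mu\max(|\Delta s|,|\Delta j|)$. To remain within the effective theory, we keep only the rows $|s|\le S$ and the stacks of at most $K$ membranes that connect them. There are then fewer than $(2K+1)^2$ channels per vacuum. We allow arbitrary prefactors with $|\ln C|\le\alpha$.

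The argument uses only three properties of $h$, regarded as a function of integer $|s|\le S$ and real $j$. It therefore also covers any flux-dependent correction to the vacuum energy that preserves them.
\begin{itemize}
\item[(H1)] The function $\min_sh(s,j)$ is positive on an interval $j_-<j<j_+$. At $j_\pm$ it vanishes in a row $|s_\pm|<S$, and $h(s_\pm,j_\pm\pm t)\le0$ for $0\le t\le2$.
\item[(H2)] $2\mu^2\le h(s+1,j)-2h(s,j)+h(s-1,j)\le3\mu^2$.
\item[(H3)] $|\partial_jh|\le\delta/6$.
\end{itemize}
The last two are needed only within a distance $K+2$ of the interval. We define
\be
J=j_+-j_-,\quad L=K(2S+1)+3,\quad\beta=2\alpha+2+2\ln(2K+1),\quad D=\frac1{16(S+1)^3\mu^2},
\ee
and require
\be
\label{cond}
D\ge4L\beta,\qquad L\delta\le10^{-3}\mu^4,\qquad4\beta J\delta\le1 .
\ee
Let $z_\pm$ be the last vacuum of the row $s_\pm$ before $j_\pm$. Its distance from $j_\pm$ is at most 2, so (H3) gives
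\be
0<\Lambda(z_\pm)\le\delta .
\ee

Our main result is the following. \emph{Let the history start in any vacuum with $j_-+L\le j\le j_+-L$. With probability at least $1-2e^{-D/2}$,}
\begin{itemize}
\item[(a)] \emph{it visits $z_+$ or $z_-$ before it ends;}
\item[(b)] \emph{it enters that vacuum from an adjacent row, by the nucleation of a single membrane;}
\item[(c)] \emph{it spends all but a fraction $e^{-100/\delta}$ of its duration at $0<\Lambda\le2\delta$.}
\end{itemize}
The proof has four steps. We describe the end $j_+$, since the other one is treated in the same way.

\medskip\noindent\emph{Motion along the valley.} Take a de Sitter vacuum with $j_--1<j<j_++1$. By (H3) and \eqref{cond}, all its daughters have $h\ge-\mu^2/100$, so \eqref{lip} applies. Let $(\Delta s,\Delta j)$ be the channel with the largest $\Sigma$, and let $k=\max(|\Delta s|,|\Delta j|)$. The channels $(\Delta s,\pm k)$ are allowed and have the same tension. Their $\hi$ differs by at most $K\delta/3$, so their $\Sigma$ differs by less than 1. Comparing with the sum over all channels gives
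\be
\label{move}
P(\Delta j\ge1)\ge e^{-\beta},\qquad P(\Delta j\le-1)\ge e^{-\beta}.
\ee

\medskip\noindent\emph{Jumps near the end.} Consider a de Sitter vacuum with $j_+-L<j<j_++1$. Put $r=s-s_+$ and $E_r=h(s_++r,j_+)$, so that $E_r\ge0=E_0$. We call a jump \emph{regular} if it is
\begin{itemize}
\item any single membrane, when $r=0$;
\item a single membrane leading to $r=0$, when $|r|=1$;
\item any jump to a row of strictly lower $E$, when $|r|\ge2$.
\end{itemize}
We will show that the other jumps are very rare. The values of $\hi$ and $\ho$ differ from the $E$ of their rows by at most $L\delta/3$. By \eqref{lip}, replacing first $\hi$ and then $\ho$ by these values changes $\Sigma$ by less than 1. We make this replacement. Since $\mu^2\Sigma$ depends only on $h/\mu^2$ and $\tau/\mu$, we may also set $\mu=1$ for the moment.

For $r=0$, (H2) gives $\min(E_1,E_{-1})\le3/2$. By \eqref{flat}, some single membrane has $\Sigma\ge\Sigma(0,\frac32,1)=4.48\pi^2$. Every larger stack has $\Sigma\le\Sigma(0,0,2)=4\pi^2$.

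For $r\ge1$, (H2) gives $0\le E_1\le3$, and hence
\be
2(r-1)\le E_r-E_{r-1}\le3r,\qquad E_r\le\tfrac32r(r+1).
\ee
If $\ho=E_r$, $E_{r-1}\le\hi\le E_{r+1}$ and $1\le\tau\le2$, then $|\ao|\le(3r+5)/2$ and $u\le U\equiv2(r+2)$. We compare each irregular jump with the single inward one, whose exponent is $\Sigma(E_r,E_{r-1},1)$. An irregular stack has $\tau\ge2$ and $\hi\ge E_{r-1}$, so by \eqref{der} its exponent is lower by at least $4\pi^2/U^3$. The only other irregular jumps are single membranes going outward. Since $E_{r+1}-E_{r-1}\ge2r$, by \eqref{lip} their exponent is lower by at least $3\pi^2r/U^4\ge\pi^2/2U^3$. The case $r\le-1$ is identical.

As $U<4(S+1)$, all these gaps exceed $D$ once $\mu$ is restored. Including the prefactors, the number of channels and the two replacement errors, we obtain
\be
\label{irr}
P(\text{irregular jump})\le e^{\beta-D}.
\ee

\medskip\noindent\emph{The vacuum $z_+$ cannot be bypassed.} Write $z_+=(s_+,\hat\jmath)$, with $j_+-2\le\hat\jmath<j_+$. Let $\nu(r)\le2S$ be the number of rows whose $E$ is strictly below $E_r$. We call a de Sitter vacuum with $j>j_+-L$ \emph{safe} if
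\be
\label{safe}
j+K\nu(r)<\hat\jmath\qquad\text{or}\qquad\big(\,|r|\le1\ \text{ and }\ j\le\hat\jmath+1\,\big).
\ee
A jump changes $j$ by at most $K$. Whenever the history enters the zone $j>j_+-L$, it therefore has $j+K\nu\le j_+-3$, and it is safe.

For $|r|\ge2$, a regular jump lowers $\nu$ and preserves the first inequality in \eqref{safe}. For $|r|\le1$, a regular jump stays in these three rows and changes $j$ by one unit. By parity, the only vacua of the three rows in the columns $\hat\jmath$ and $\hat\jmath+2$ are $z_+$ and $(s_+,\hat\jmath+2)$, and the latter has $\Lambda\le0$ by (H1). Regular jumps thus keep the history safe until it leaves the zone towards smaller $j$, or ends. It can end only at $j\ge j_+>\hat\jmath$, and to get there it must pass through $z_+$, coming from $|r|=1$. Statements (a) and (b) hold, then, for every history that ends without an irregular jump in either end zone.

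Stop the process at the first such irregular jump, or when the history ends. From a safe vacuum, $L+1$ consecutive jumps with $\Delta j\ge1$ force a stop. By \eqref{move}, a block of $L+1$ jumps that begins at a safe vacuum contains the stop with probability at least $e^{-(L+1)\beta}$, whatever happened before. The mean number of jumps made from safe vacua, in the two zones together, is therefore at most $(L+1)e^{(L+1)\beta}$. Using \eqref{irr},
\be
\label{bad}
P(\text{stop by an irregular jump})\le(L+1)\,e^{(L+2)\beta-D}\le e^{2L\beta-D}\le e^{-D/2}.
\ee
Before the stop, the history is confined to at most $J+3\le2J$ columns. The same block argument bounds the mean total number of jumps by $2Je^{2\beta J}\le e^{1/\delta}$. In particular, the process stops with probability one.

\medskip\noindent\emph{Time spent at the end.} A vacuum with $\Lambda>2\delta$ has $B<12\pi^2/\delta$, so its mean lifetime is less than $e^{\alpha+12\pi^2/\delta}$. The mean total time spent in such vacua before the stop is then less than $e^{120/\delta}$. By Markov's inequality, this time exceeds $e^{130/\delta}$ with probability at most $e^{-10/\delta}$.

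In $z_\pm$ every channel has $\Sigma\le\Sigma(0,0,\mu)+1=16\pi^2/\mu^2+1$. By \eqref{cond}, the total decay rate is at most
\be
\exp\left(\beta+\frac{16\pi^2}{\mu^2}-\frac{24\pi^2}\delta\right)\le e^{-236/\delta}.
\ee
The first stay in $z_\pm$ is thus shorter than $e^{230/\delta}$ with probability at most $e^{-6/\delta}$. Outside these two events (c) holds. Their total probability is less than $e^{-D/2}$, and together with \eqref{bad} this completes the proof.

\medskip
We now check the hypotheses for the energy \eqref{valley}, with
\be
\label{range}
3\mu^2\le V_0\le\tfrac32(S-2)^2\mu^2,\qquad\delta=36\,S\mu\epsilon ,
\ee
assuming the first two conditions in \eqref{cond}. The second difference in $s$ is $2x\mu^2$, which gives (H2). Let $j_+=-j_-$ be the first positive zero of $\min_{s\in\mathbb Z}h$, and write $\gamma\epsilon j_+/x\mu^2=s_++\theta$ with integer $s_+$ and $|\theta|\le1/2$. The equation $h=0$ becomes
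\be
\label{theta}
\frac{V_0}{3\mu^2}=\frac x{1+x}(s_++\theta)^2-x\theta^2 .
\ee
The final gravitino mass $m_{3/2}=s_+\mu$ is therefore independent of the initial state, and obeys
\be
\left|m_{3/2}-\sqrt{\frac{(1+x)V_0}{3x}}\right|<1.3\,\mu .
\ee
For the range \eqref{range} we get $1\le s_+<S$ and $\mu\le\epsilon j_+\le S\mu$. At the endpoint $g=\mu^2(s_+-x\theta)/\gamma>\mu/7$, so $h$ keeps decreasing along the row $s_+$, and (H1) holds. In the relevant region $|g|\le3S\mu$, and $|\partial_jh|=2\epsilon|g|$ gives (H3). Lastly $4\beta J\delta\le288\beta S^2\mu^2$, so the third condition in \eqref{cond} follows from the first.

Statements (a)--(c) hence hold for \emph{every} $V_0$ in \eqref{range}. One allowed initial state is the vacuum with no flux, where $m_{3/2}=0$ and $\Lambda=V_0$. From there both $f$ and $m_{3/2}$ are scanned until their contributions cancel to within $\delta$.

As an example, take $\mu=10^{-7}$, $S=20$, $K=100$, $\alpha=500$ and $\delta=10^{-120}$. Then $4L\beta<2\times10^7$ and $D>6.7\times10^8$. For all $3\mu^2\le V_0\le486\mu^2$, the probability of failure is below $\exp(-3\times10^8)$. The final gravitino mass lies between $2\times10^{11}$ and $5\times10^{12}$ GeV.

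This example needs $\epsilon/\mu\simeq10^{-109}$, and correspondingly large flux numbers. The small number of the BT model has therefore not disappeared. It is now the difference of two large charges. It need not be adjusted to $V_0$, and it is technically natural, since at $\epsilon=0$ the exchange of the two membranes is a symmetry. Couplings of this size can arise from non-perturbative effects \cite{Feng} or from a broken discrete symmetry \cite{DV}, but we have not derived $\epsilon$ from a microscopic model.

\section{The last jump and reheating}

In the BT descent, the parent of the final vacuum has $\Lambda$ of order $\delta$. Here, by (b), the parent lies in an adjacent row. Since $E_{\pm1}=x\mu^2(1\mp2\theta)$, and the parent is at most three columns from the endpoint,
\be
\label{parent}
\Lambda_{\rm parent}\ge3x\mu^2\,(1-2|\theta|)-2\delta .
\ee
The scale of the last jump is set by $\mu$, however small $\epsilon$ is.

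The right-hand side is small only for $|\theta|$ close to $1/2$. From \eqref{theta}, $dV_0/d\theta$ is proportional to $s_+-x\theta>0$, and its odd part drops out of the distribution of $|\theta|$. If $V_0$ is uniform over a full sweep of $\theta$, then $1-2|\theta|$ is uniform on $[0,1]$. Thus $\Lambda_{\rm parent}\ge0.03\,\mu^2-2\delta$ for $99\%$ of the values of $V_0$ in the sweep. In the example above, $\Lambda_{\rm parent}^{1/4}$ is typically of order $10^{15}$ GeV.

A parent of high energy is what the reheating mechanism of \cite{BP,FKRR} requires. An inflaton with potential ${\cal V}$ is displaced by its fluctuations in the parent vacuum if $\Lambda_{\rm parent}^{3/2}\gtrsim{\cal V}'$. It can then inflate and reheat the universe inside the last bubble. Eq.~\eqref{parent} provides the input for this argument. We have not included the inflaton in the Markov process.

\section{Conclusions}

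We have determined when the scanning of the supersymmetry breaking scale and the gravitino mass by $\kappa$-symmetric membranes can halt at $\Lambda=0$. The criterion \eqref{hull} excludes a membrane that changes the gravitino mass alone, and it is met by membranes with nearly parallel charges. With many three-forms, these give halting vacua in the observed window without any exponentially small parameter. With two three-forms and a very small charge difference, almost every history that starts in the valley reaches the window, generically by a large jump, and supersymmetry remains broken at a high scale.

Several questions are left open. The bound \eqref{nogo} shows that a likely arrival takes very many nucleations, but we do not know whether it can be achieved without a small parameter. Each species has $Q>T$, but a membrane of one species paired with an antimembrane of another does not, so the stronger convex hull form of the weak gravity conjecture \cite{CR} is not satisfied. A light bound state with the charge of such a pair would spoil the halting. Finally, our probabilities refer to the history of one worldline, and turning them into predictions for observers requires a choice of measure.

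\end{document}
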